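\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\renewcommand{\P}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Optimal estimates for the linearized two-phase Stefan problem with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

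\noindent{\bf Abstract.}
We consider the parabolic transmission problem, with a small parameter $\lambda$ and a dynamic interface condition, obtained by linearizing the two-phase Stefan problem. We prove existence, uniqueness and a Hessian bound up to the interface, uniform in $\lambda$, for coefficients that are only measurable in time and satisfy Dini conditions in space. One of the two flux coefficients may vanish. For coefficients depending only on time, we find the optimal rate in the $C^{1,\alpha}$ expansion of Ferrari, Giovagnoli and Jesus, for every modulus of continuity. The best exponent is $\alpha=1/2$ for measurable coefficients, $\alpha=1/2+\sigma$ for $C^{\sigma}$ coefficients with $\sigma<1/2$, and $\alpha=1$ for $\sigma>1/2$, in particular under their hypotheses.

\section{Introduction}

This paper concerns the optimal regularity of solutions to the transmission problem
\begin{equation}\label{main}
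\begin{cases}
\lambda\p_tu-\tr(A^\pm(x,t)D^2u)=f^\pm&\text{in }\C_1^\pm:=\C_1\cap\{\pm x_n>0\},\\
\p_tu=-\hat\gamma\cdot\nabla'u+\gamma^+\p_nu^+-\gamma^-\p_nu^-+h&\text{on }\C_1':=\C_1\cap\{x_n=0\}.
\end{cases}
\end{equation}
Here $n\ge2$, $\lambda\in(0,1]$ and $\C_r=(-r,r)^n\times(-r,0]$. The unknown $u$ is continuous, $u^\pm$ are its restrictions to the two closed phases, and $\nabla'$ is the gradient in $x'=(x_1,\dots,x_{n-1})$. The matrices $A^\pm$ are symmetric, and $\hat\gamma,\gamma^\pm,h$ are functions of $(x',t)$.

Ferrari, Giovagnoli and Jesus \cite{FGJ} derived \eqref{main} from the two-phase Stefan problem. The parameter $\lambda$ tends to zero as one zooms in on the free boundary, so the estimates have to be independent of it. The one-phase problem, which corresponds to $\gamma^-=0$, was studied by De Silva, Forcillo and Savin \cite{DFS}. Estimates in weighted H\"older norms, uniform in the small parameter, were obtained for a one-phase model problem by Solonnikov and Frolova \cite{SF}; see \cite{Fr} for the two-phase Stefan problem. In the absence of a dynamic condition, Schauder theory with coefficients measurable in time goes back to Brandt \cite{Br}; see also \cite{L92,DEK}.

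We first state our hypotheses. All data are measurable, and for some $K\ge1$
\begin{equation}\label{A1}
K^{-1}I\le A^\pm\le KI,\qquad|\hat\gamma|\le K,\qquad0\le\gamma^\pm\le K,\qquad\gamma^++\gamma^-\ge K^{-1}.
\end{equation}
By a \emph{modulus} we mean a concave nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(1)=1$. The choice $\omega\equiv1$ is allowed. We fix a modulus $\mu$ with $\int_0^1\mu(s)\,ds/s<\infty$ and assume
\begin{equation}\label{A2}
\|A^\pm\|_\mu,\ \|\hat\gamma\|_{1,\mu},\ \|\gamma^\pm\|_{1,\mu}\le K,\qquad\|f^\pm\|_\mu,\ \|h\|_{1,\mu}\le1.
\end{equation}
These norms, defined in Section \ref{sec:prel}, say that $A^\pm,f^\pm$ are Dini continuous in $x$ and that $\hat\gamma,\gamma^\pm,h$ are $C^{1,\rm Dini}$ in $x'$, uniformly in $t$. They impose no regularity in time. Some condition of Dini type is needed for a Hessian bound, as it is for the Poisson equation.

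Following \cite{DFS,FGJ}, we call $\ell^\pm(x,t)=\hat a\cdot x'+a_n^\pm(t)x_n+b(t)$ \emph{admissible planes} if $\hat a$ is constant, $a_n^\pm$ and $b$ are Lipschitz, and for a.e.\ $t$
\begin{equation}\label{adm}
\p_tb=-\hat\gamma(0,t)\cdot\hat a+\gamma^+(0,t)a_n^+-\gamma^-(0,t)a_n^-+h(0,t).
\end{equation}
We measure the approximation at scale $r$ by
\[
E_r(u,\ell^\pm):=r^{-1}\|u-\ell^\pm\|_{L^\infty(\C_r^\pm)}+\lambda r\|\p_ta_n^\pm\|_{L^\infty(-r,0)}.
\]
Thus $E_r\le Cr^\alpha$ amounts to $|u-\ell^\pm|\le Cr^{1+\alpha}$ and $|\p_ta_n^\pm|\le C\lambda^{-1}r^{\alpha-1}$.

The closest earlier result is \cite[Theorem 1.1]{FGJ}. It assumes that $f^\pm=h=0$, that both $\gamma^\pm\ge K^{-1}$, and that the coefficients depend only on $t$ and are Lipschitz with constant of order $\lambda^{-1}$. It gives a unique classical solution, bounds on $\nabla u$ and $D^2u$, and $E_r\le Cr^\alpha$ for an unspecified $\alpha>0$ coming from a Harnack inequality. Our first theorem removes these assumptions and gives an explicit exponent.

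\begin{Theorem}\label{T1}
Assume \eqref{A1} and \eqref{A2}, and let $g\in C(\p_p\C_1)$ with $|g|\le1$. Then \eqref{main} has a unique strong solution $u\in C(\overline{\C_1})$ with $u=g$ on $\p_p\C_1$. It satisfies
\begin{equation}\label{C11}
|\nabla u|+|D^2u|+\lambda|\p_tu|\le C\quad\text{in }\C_{1/2}^\pm,
\end{equation}
and for every $r\in(0,1/2]$ there are admissible planes with $|\hat a|\le C$ and
\[
E_r(u,\ell^\pm)\le Cr^{1/2}.
\]
The constant $C$ depends only on $n$, $K$ and $\mu$.
\end{Theorem}

Next we consider coefficients depending only on time, as in \cite{FGJ}. Put $\Gamma:=(\hat\gamma,-\gamma^+,\gamma^-)$ and suppose that, for some modulus $\omega$,
\begin{equation}\label{A3}
|A^\pm(t)-A^\pm(s)|+\lambda|\Gamma(t)-\Gamma(s)|\le K\omega\big(|t-s|/\lambda\big).
\end{equation}
Up to enlarging $K$, the case $\omega\equiv1$ is no restriction, and the hypotheses of \cite{FGJ} give $\omega(s)=s$. Define
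\[
\omega^*(r):=r\int_r^1\frac{\omega(s)}{s^{3/2}}\,ds,\qquad0<r\le1/2.
\]

\begin{Theorem}\label{T2}
In Theorem \ref{T1}, suppose that $f^\pm=h=0$ and that the coefficients depend only on $t$ and satisfy \eqref{A3}. Then for every $r\in(0,1/2]$ there are admissible planes with $|\hat a|\le C$ and
\[
E_r(u,\ell^\pm)\le C\omega^*(r),\qquad C=C(n,K).
\]
If $\omega(0^+)=0$, then $u$ is classical: $\p_tu$ and $D^2u$ are continuous up to $\C_1'$ from each side. If $\omega(s)=s$, then also $|D^3u|+|D^4u|\le C$ in $\C^\pm_{1/2}$.
\end{Theorem}

The rate $\omega^*$ cannot be improved for any $\omega$ or any $\lambda$.

\begin{Theorem}\label{T3}
Let $\omega$ be a modulus, $\lambda\in(0,1]$ and $r\in(0,1/2]$. There are coefficients depending only on $t$, satisfying \eqref{A1} and \eqref{A3} with $K=2$, and a strong solution $u$ with $f^\pm=h=0$ and $|u|\le1$, such that all admissible planes satisfy
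\[
E_r(u,\ell^+)\ge c\,\omega^*(r),
\]
where $c>0$ is an absolute constant. Moreover, $D^2u^+$ is not continuous up to $\C_1'$ if $\omega\equiv1$, and $D^4u^+$ is not continuous up to $\C_1'$ if $\omega(s)=s$.
\end{Theorem}

For $\omega(s)=s^\sigma$ the optimal rate is therefore
\[
\omega^*(r)\simeq\begin{cases}r^{1/2+\sigma}&\text{if }0\le\sigma<1/2,\\ r\log(1/r)&\text{if }\sigma=1/2,\\ r&\text{if }1/2<\sigma\le1.\end{cases}
\]
In particular, \cite[Theorem 1.1]{FGJ} holds with $\alpha=1$, and the optimal spatial regularity in its setting is $C^{3,1}$ on each side. In general, $\alpha=1$ holds in the class \eqref{A3} if and only if $\int_0^1\omega(s)s^{-3/2}ds<\infty$. The exponent $1/2$ in Theorem \ref{T1} is optimal too. We do not study rates better than $r^{1/2}$ for coefficients that depend on $x$.

The proofs use no Harnack inequality. We bound tangential derivatives by Bernstein's method, which is a standard tool for oblique and nonlocal problems \cite{L18,CDV}. The main point is to use a cutoff with a convex corner along the interface. This makes the cutoff a strict subsolution of the transmission condition, whatever the time dependence of the coefficients. Dependence on $x$ is handled by the dyadic comparison of X.-J. Wang \cite{W}, carried out in hyperbolic cylinders. The regularization of slopes by time averages is taken from \cite{DFS,FGJ}. The barrier at the edge of the interface is a variant of Miller's \cite{Mi}, as is the one in \cite{FGJ}.

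\smallskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:mot} recalls the origin of the problem and Section \ref{sec:prel} fixes the notation. Section \ref{sec:comp} contains the comparison principle. In Section \ref{sec:ex} we reduce existence to a priori estimates for smooth solutions. Section \ref{sec:bern} proves these estimates for coefficients depending only on time. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{sec:T1}, \ref{sec:T2} and \ref{sec:T3}.

\section{Motivation of the problem}\label{sec:mot}

This section is formal and is not used in the proofs. In the two-phase Stefan problem, the temperature solves a heat equation on each side of its zero set, and this set moves according to the jump of the heat flux. The hodograph transform maps it to $\{x_n=0\}$. Linearizing at scale $\lambda$ about planes with slopes $(\hat a,a_n^\pm(t))$ leads to \eqref{main}, where $A^\pm$ are smooth functions of the slopes and
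\[
\gamma^\pm=(1+|\hat a|^2)\frac{k^\pm}{(a_n^\pm)^2},\qquad\hat\gamma=2\Big(\frac{k^+}{a_n^+}-\frac{k^-}{a_n^-}\Big)\hat a.
\]
Here $k^\pm$ are the conductivities; see \cite[Section 2]{FGJ}.

In an improvement of flatness, the slopes found at one scale determine the coefficients at the next. This is why $E_r$ includes $\p_ta_n^\pm$, and why it matters how much time regularity the estimates require. Linearizing about a curved profile produces coefficients that depend on $x$.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
For $X_0=(x_0,t_0)$ we set $Q_r(x_0)=x_0+(-r,r)^n$ and
\[
\C_r(X_0)=Q_r(x_0)\times(t_0-r,t_0],\qquad\P_r(X_0)=Q_r(x_0)\times(t_0-\lambda r^2,t_0].
\]
The center is omitted when it is the origin. Note that $\P_r\subset\C_r$ for $r\le1$. For a set $U$ we write $U^\pm=U\cap\{\pm x_n>0\}$ and $U'=U\cap\{x_n=0\}$. The parabolic boundary is denoted by $\p_p$. With $\D u:=(\nabla'u,\p_nu^+,\p_nu^-)$, put
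\[
Lu:=\lambda\p_tu-\tr(A^\pm D^2u),\qquad Bu:=\p_tu+\Gamma\cdot\D u.
\]
Then \eqref{main} reads $Lu=f$, $Bu=h$. The function $u(rx,rt)$ solves a problem of the same form, with $\lambda r$, $r^2f$, $rh$ in place of $\lambda$, $f$, $h$. Unless stated otherwise, $C$ and $c$ depend only on $n$, $K$ and, for coefficients depending on $x$, on $\mu$.

\subsection{Function spaces}
We set
\[
\|\phi\|_\mu=\sup|\phi|+\sup_{t,\,x\ne y}\frac{|\phi(x,t)-\phi(y,t)|}{\mu(|x-y|)},\qquad\|\phi\|_{1,\mu}=\sup|\phi|+\|\nabla'\phi\|_\mu,
\]
with suprema over the phase, or the interface, on which $\phi$ is defined. Every modulus $\omega$ is subadditive, $\omega(s)/s$ is nonincreasing, and $\omega(s)\ge s$ for $s\le1$.

For $U=\C_r(X_0)$, let $\mathcal W(U)$ be the set of $u\in C(U)$ whose weak derivatives $\p_tu$ and $D^2u$ are bounded in $\C^\pm_\varrho(X_0)$ for every $\varrho<r$. Such functions are locally Lipschitz, and $\nabla u^\pm$ are continuous up to $U'$. Indeed, if $|u|+|D^2u|+\lambda|\p_tu|\le M$ in each phase of a cylinder, then in each phase of a smaller one
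\begin{equation}\label{interp}
|\nabla u|\le CM,\qquad|\nabla u(x,t)-\nabla u(x,s)|\le CM\big(|t-s|/\lambda\big)^{1/2},
\end{equation}
with $C$ depending on the two radii. For the second bound, compare the derivatives with difference quotients of step comparable to $\min\{1,(|t-s|/\lambda)^{1/2}\}$, taken inside the phase.

\subsection{Strong solutions}
\begin{Definition}
A \emph{strong solution} in $U$ is a function $u\in\mathcal W(U)$ with $Lu=f$ a.e.\ in $U^\pm$ and $Bu=h$ a.e.\ on $U'$. It is \emph{smooth} if $u^\pm\in C^\infty(U^\pm\cup U')$.
\end{Definition}

We recall a consequence of the Aleksandrov--Krylov--Tso estimate \cite[Theorem 7.1]{L96}. Let $w$ be continuous in the closure of a bounded cylinder contained in one phase, and locally of class $W^{2,1}_{n+1}$. If $Lw\le0$ a.e., then $w$ attains its maximum on the parabolic boundary.

\section{Comparison principle and uniqueness}\label{sec:comp}

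In this section $U=\C_r(X_0)\subset\C_1$, and only \eqref{A1} is assumed.

\begin{Proposition}\label{CP}
Let $w\in\mathcal W(U)\cap C(\overline U)$ satisfy $Lw\le0$ a.e.\ in $U^\pm$, $Bw\le0$ a.e.\ on $U'$, and $w\le0$ on $\p_pU$. Then $w\le0$ in $U$.
\end{Proposition}

\begin{proof}
Otherwise $w-\delta(t+1)$ has a positive maximum for some $\delta>0$. By the maximum principle in each phase, it is attained at a point $Y=(y,s)\in U'$. At this point $\nabla'w=0$ and $\p_nw^+\le0\le\p_nw^-$. Hence $\Gamma(X)\cdot\D w(Y)\ge0$ for every $X\in U'$.

Since $\D w$ is continuous and $\Gamma$ is bounded, $\p_tw\le\delta/2$ a.e.\ on $U'$ near $Y$. The trace of $w$ is Lipschitz, so $w(y,t)-\delta(t+1)$ is strictly decreasing for $t\le s$ close to $s$. This contradicts the maximality.
\end{proof}

\begin{Corollary}\label{sup}
Every $w\in\mathcal W(U)\cap C(\overline U)$ satisfies
\[
\sup_U|w|\le\sup_{\p_pU}|w|+2Kr^2\|Lw\|_{L^\infty}+2Kr\|Bw\|_{L^\infty}.
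\]
In particular, the Dirichlet problem has at most one strong solution.
\end{Corollary}

\begin{proof}
If $U'\neq\emptyset$, then $|x_n|\le2r$ in $U$. Use as barriers $4r^2-x_n^2$, for which $L\ge2/K$ and $B=0$, and $2r-|x_n|$, for which $L=0$ and $B\ge1/K$. If $U'=\emptyset$, use $r^2-(x_n-x_{0,n})^2$.
\end{proof}

\section{Existence by approximation}\label{sec:ex}

Fix $U=\C_r(X_0)=Q\times(t_1,t_0]\subset\C_1$ and data satisfying \eqref{A1} and \eqref{A2}. We regularize the data by contracting the variables slightly towards the center of $U^\pm$ or $U'$, mollifying, and adding $1/j$ to $\gamma^\pm$. This gives smooth operators $L_j,B_j$ with $\gamma_j^\pm>0$, and smooth $f_j,h_j$. Along a subsequence, the regularized data converge a.e. They satisfy the same bounds with $K+1$ in place of $K$. Independence of $x$, condition \eqref{A3}, and affine dependence of $h$ on $x'$ are preserved.

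\begin{Lemma}\label{approx}
Let $g\in C^\infty(\R^{n+1})$. There are uniformly bounded functions $u_j\in C(\overline U)$ which are smooth solutions of $L_ju_j=f_j$, $B_ju_j=h_j$ in $U\cap\{t>t_1+1/j\}$. At each point of $\p_pU$ they equal $g$ and are continuous uniformly in $j$.
\end{Lemma}

\begin{proof}
We omit the index $j$ and assume $U'\ne\emptyset$. Otherwise the interface terms are simply dropped. Let $\chi(t)\in[0,1]$ be smooth, with $\chi=0$ near $t_1$ and $\chi=1$ for $t\ge t_1+1/j$. We look for $u_j=g+v$, where $v=0$ on $\p_pU$ and
\[
Lv=F:=\chi\,(f-Lg),\qquad Bv=H:=\chi\,(h-Bg).
\]
Note that $|F|,|H|\le\Lambda$, with $\Lambda$ independent of $j$.

\step{Step 1: Construction.} Extend $\hat\gamma,\gamma^\pm$ as constants in $x_n$, and put $m=\gamma^\pm/A^\pm_{nn}$ in $U^\pm$. Add an antisymmetric matrix to $mA^\pm$ so that the result $\tilde A$ has last row $(-\hat\gamma,\gamma^+)$ in $U^+$ and $(0,\gamma^-)$ in $U^-$. In each phase let $q_k=\sum_i\p_i\tilde A_{ik}$. Define
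\[
\mathfrak m_t(w,\varphi)=\int_Q\lambda mw\varphi+\int_{Q'}w\varphi,\qquad\mathfrak a_t(w,\varphi)=\int_Q\tilde A\nabla w\cdot\nabla\varphi+(q\cdot\nabla w)\varphi.
\]
If $w$ is continuous and piecewise smooth and $\varphi\in H_0^1(Q)$, integration by parts gives
\begin{equation}\label{weak}
\mathfrak m_t(\p_tw,\varphi)+\mathfrak a_t(w,\varphi)=\int_Qm\,(Lw)\,\varphi+\int_{Q'}(Bw)\,\varphi.
\end{equation}

We solve \eqref{weak}, with $F,H$ in place of $Lw,Bw$, by Galerkin's method in $H^1_0(Q)$. The form $\mathfrak m_t$ is symmetric and positive, $\mathfrak a_t$ satisfies G\aa rding's inequality, and both are smooth in $t$. The approximations vanish for $t$ near $t_1$. Differentiating their equations $k$ times in $t$, testing with the $k$-th time derivative and using Gronwall's lemma, we bound this derivative in $L^2(t_1,t_0;H_0^1)$, by induction on $k$. The limit is a weak solution $v\in C^\infty([t_1,t_0];H_0^1(Q))$.

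For fixed $t$, the function $v$ solves an elliptic transmission problem with interior datum $m(F-\lambda\p_tv)$ and conormal jump $H-\p_tv$. Recall that, for $i\ge1$, the solution of such a problem is locally $H^{i+1}$ on each side, up to the interface, if these data are locally $H^{i-1}$ and $H^{i-1/2}$ respectively \cite[Theorem 4.20]{Mc}. Apply this to the equations for $\p_t^kv$, by induction on $i$ and, for fixed $i$, on $k$. It follows that $v$ is smooth on each side.

\step{Step 2: Boundary values.} Let $W\ge0$ be continuous and piecewise smooth, with $LW\ge\Lambda$ and $BW\ge\Lambda$. Testing with $(\pm v-W)_+$ and using \eqref{weak} and Gronwall's lemma gives $|v|\le W$. The choice $W=\Lambda(t-t_1)/\lambda$ bounds $v$ and controls it at the initial time.

Let $z\in\p Q$, and let $d(x)$ be the distance to a face containing $z$. If $z_n\ne0$, we compare in a small neighborhood of $z$, lying in one phase, with the usual barrier $N'(|x-z|^2+1-e^{-Nd})$, where $N,N'$ are large.

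If $z_n=0$, then $d$ depends only on $x'$. For $\delta\in(0,1)$ put
\[
\xi=d+\delta+|x_n|,\qquad\zeta=|x_n|/\xi\in[0,1],\qquad W_0=\log\xi-e^{N\zeta}.
\]
In each phase $\log\xi$ is concave, $|\nabla\zeta|\ge1/(2\xi)$ and $|D^2\zeta|\le C\xi^{-2}$. For $N=N(n,K)$ large, we get
\[
LW_0\ge(cN^2-CN)\xi^{-2}\ge\xi^{-2},\qquad BW_0\ge\big((N-1)(\gamma^++\gamma^-)-|\hat\gamma|\big)\xi^{-1}\ge\xi^{-1}.
\]
Since $|\nabla W_0|\le C/\xi$, for a small $\beta=\beta(n,K)>0$ the function $W=e^{\beta W_0}\simeq\xi^\beta$ satisfies $LW\ge c\xi^{\beta-2}\ge c$ and $BW\ge c\xi^{\beta-1}\ge c$. Hence $|v|\le C\Lambda\xi^\beta$, and we let $\delta\to0$. None of these barriers depends on $j$.
\end{proof}

\begin{Proposition}\label{red}
Assume that, whenever $\varrho<\varrho'<r$, all smooth solutions $w$ of the regularized problems in $\C_{\varrho'}(X_0)$ satisfy $|D^2w|\le M(1+\sup|w|)$ in $\C^\pm_\varrho(X_0)$, with $M$ independent of $j$. Then for every $g\in C(\p_pU)$ there is a strong solution $u\in C(\overline U)$ with $u=g$ on $\p_pU$.

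Moreover, $u$ is the limit of smooth solutions of regularized problems, defined in cylinders exhausting $U$. The convergence is uniform, and the gradients converge locally uniformly up to $U'$ from each side.
\end{Proposition}

\begin{proof}
Let $g$ be smooth. The functions $u_j$ of Lemma \ref{approx} have $D^2u_j$ and $\p_tu_j$ locally bounded, uniformly in $j$. By \eqref{interp} and the equicontinuity at $\p_pU$, a subsequence converges as stated to some $u\in\mathcal W(U)\cap C(\overline U)$. The derivatives $D^2u_j$ and $\p_tu_j$, and the time derivatives of the traces, converge weakly-$*$ locally. The data converge a.e.\ and boundedly. So $u$ is a strong solution.

For continuous $g$, take smooth $g_i\to g$ uniformly. The corresponding solutions converge uniformly by Corollary \ref{sup}, and they inherit the local Hessian bounds. Their limit is the required solution. A diagonal sequence gives the last assertion.
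\end{proof}

\section{Coefficients depending only on time}\label{sec:bern}

In this section the coefficients depend only on $t$ and satisfy \eqref{A1}.

\begin{Proposition}\label{frozen}
Let $U=\C_r(X_0)\subset\C_1$, $f^\pm=f^\pm(t)$ and $h=h_0(t)+h_1(t)\cdot(x'-x_0')$, with $f^\pm,h_0,h_1$ bounded. For every $g\in C(\p_pU)$ there is a unique strong solution $u\in C(\overline U)$ with $u=g$ on $\p_pU$. For $\theta\in(0,1)$ it satisfies
\begin{equation}\label{frozenest}
r|\nabla u|+r^2|D^2u|\le C_\theta\big(\|u\|_{L^\infty}+r^2\|f\|_{L^\infty}+r\|h_0\|_{L^\infty}+r^2\|h_1\|_{L^\infty}\big)\quad\text{in }\C^\pm_{\theta r}(X_0).
\end{equation}
\end{Proposition}

We start with Bernstein's computation in one phase.

\begin{Lemma}\label{bern}
Let $U$ be a translate of $\C_1$, and let $w\in C^\infty(U^+\cup U')$ satisfy $Lw=f(t)$ in $U^+$, with $|w|,|f|\le1$. Let $v=\p_ew$ for a unit vector $e$.
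\begin{itemize}
\item[(i)] If $\rho$ is smooth with $|\rho|+|\nabla\rho|+|D^2\rho|+|\p_t\rho|\le C_0$, there is $M=M(n,K,C_0)$ such that $L(\rho^2v^2+Mw^2)\le2M-v^2$ in $U^+$.
\item[(ii)] In the positive phase of the cylinder with the same center and radius $1/2$, we have $|\nabla w|\le C(1+\sup_{U'}|\nabla w|)$. The supremum is omitted if $U'=\emptyset$.
\end{itemize}
The same holds in $U^-$.
\end{Lemma}

\begin{proof}
Put $z=\rho v$. Since $Lv=0$ and $\rho\nabla v=\nabla z-v\nabla\rho$,
\begin{align*}
L(z^2)&=2\rho v^2L\rho+4v^2A\nabla\rho\cdot\nabla\rho-4vA\nabla\rho\cdot\nabla z-2A\nabla z\cdot\nabla z\\
&\le v^2\big(2\rho L\rho+6A\nabla\rho\cdot\nabla\rho\big).
\end{align*}
Also $L(w^2)=2wf-2A\nabla w\cdot\nabla w\le2-2v^2/K$. This gives (i).

For (ii), let $\rho$ be a standard cutoff vanishing near $\p_pU$. At a maximum point of $\rho^2v^2+Mw^2$, either $\rho=0$, or the point lies on $U'$, or $v^2\le2M$ by (i).
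\end{proof}

In particular, by parabolic scaling, if $Lw=0$ in a cylinder $\P_\varrho(Y)$ contained in one phase, then
\begin{equation}\label{int}
|\nabla w(Y)|\le C\varrho^{-1}\osc_{\P_\varrho(Y)}w.
\end{equation}
We shall also use the barrier
\begin{equation}\label{phi}
\phi_\varrho(x,t):=\varrho^{-2}\big(|x'|^2-t/\lambda+nK^2(2\varrho x_n-x_n^2)\big).
\end{equation}
It satisfies $\phi_\varrho\ge0$ and $L\phi_\varrho\ge\varrho^{-2}$ in $\P_\varrho^+$, and $\phi_\varrho\ge1$ on $\p_p\P^+_\varrho\setminus\P'_\varrho$.

\begin{proof}[Proof of Proposition \ref{frozen}]
By Corollary \ref{sup} and Proposition \ref{red}, it suffices to prove \eqref{frozenest} for smooth coefficients and smooth solutions. Let $\varrho=(1-\theta)r/2$ and $Y=(y,s)\in\C_{\theta r}(X_0)$. If $|y_n|\ge\varrho/64$, apply Lemma \ref{bern}(ii) in $\C_{\varrho/64}(Y)$, first to $u$ and then to its derivatives. Otherwise $Y$ lies in $\C_{\varrho/64}(y',0,s)$, and $\C_\varrho(y',0,s)\subset U$. After scaling, we may thus assume that
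\[
U=\C_1,\qquad|u|,\ |f|,\ |h_0|,\ |h_1|\le1,
\]
and we have to bound $\nabla u$ and $D^2u$ in $\C^\pm_{1/64}$.

\step{Step 1: Tangential derivatives.} Take a smooth $\psi(x',t)$ equal to $1$ on $\C'_{1/2}$ and to $-1$ outside $\C'_{5/8}$. Take a smooth $\eta\in[0,1]$ equal to $1$ on $\C_{3/4}$ and to $0$ outside $\C_{7/8}$. Only $t\le0$ is considered. Set
\[
\rho:=\eta\,(\psi+N|x_n|).
\]
Near any point of $\C_1'$ where $\rho>0$ we have $\eta=1$. At such a point
\begin{equation}\label{corner}
B\rho=\p_t\psi+\hat\gamma\cdot\nabla'\psi-N(\gamma^++\gamma^-)\le-1,
\end{equation}
provided $N=N(n,K)$ is large.

Let $e\perp e_n$ be a unit vector and $v=\p_eu$. Then $v$ is continuous across the interface, $Lv=0$ and $Bv=h_1\cdot e$. With $M$ from Lemma \ref{bern}(i), consider a maximum point in $\overline{\C_{7/8}}$ of
\[
P:=(\rho_+)^2v^2+Mu^2.
\]
If $\rho\le0$ there, then $P\le M$. If $\rho>0$ and $x_n\ne0$, then $LP\ge0$, so $v^2\le2M$.

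If $\rho>0$ and $x_n=0$, then $\p_tP\ge0$, $\nabla'P=0$ and $\p_nP^+\le0\le\p_nP^-$. The operator $B$ obeys the Leibniz rule, so \eqref{corner} gives
\[
0\le BP=2\rho v^2B\rho+2\rho^2vBv+2MuBu\le-2\rho v^2+2\rho^2|v|+C.
\]
Multiplying by $\rho$, we obtain $\rho|v|\le C$.

In all cases $\max P\le C$. Since $\rho\ge1$ in $\C_{1/2}$, we have $|\nabla'u|\le C$ there. The function $v$ solves a problem of the same type, so the same argument gives $|D^2_{x'}u|\le C$ in $\C_{1/4}$.

\step{Step 2: Normal derivatives on the interface.} For $X\in\C'_{1/4}$, let $d(X)$ be the largest radius such that $\C_{d(X)}(X)\subset\C_{1/4}$. Put $S=\sup_{\C'_{1/4}}d\,|\D u|<\infty$. Fix $X\in\C'_{1/4}$, write $d=d(X)$, and let $\varrho=\eps d$ with $\eps\le1/2$. On $\P'_\varrho(X)$ the transmission condition gives
\[
|\p_tu|\le T:=C(1+S/d).
\]

Move $X$ to the origin and let $w=u-u(0)-\nabla'u(0)\cdot x'$. By Step 1, for some $C_1\ge1$ we have $|w|\le C_1$ in $\P_\varrho^+$ and $|w|\le C_1|x'|^2+T|t|$ on $\P'_\varrho$. Also $|Lw|\le1$. The maximum principle yields $|w|\le(C_1+\lambda T\varrho^2)\phi_\varrho$ in $\P_\varrho^+$, whence
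\[
|\p_nu^+(X)|\le C(\varrho^{-1}+\lambda T\varrho).
\]
The same bound holds for $\p_nu^-$. Multiplying by $d$ and taking the supremum, we get $S\le C\eps^{-1}+C\eps S$. A small $\eps$ gives $S\le C$, so $|\D u|\le C$ on $\C'_{1/8}$.

\step{Step 3: Conclusion.} By Lemma \ref{bern}(ii), $|\nabla u|\le C$ in $\C^\pm_{1/16}$. Applying this result to the tangential derivatives of $u$ gives $|\nabla\nabla'u|\le C$ in $\C^\pm_{1/32}$. On the interface, the two equations combine to
\begin{equation}\label{unn}
A^\pm_{nn}\,\p_{nn}u^\pm=\lambda(h-\Gamma\cdot\D u)-f^\pm-\sum_{(i,k)\ne(n,n)}A^\pm_{ik}\,\p_{ik}u^\pm.
\end{equation}
Hence $|D^2u^\pm|\le C$ on $\C'_{1/32}$. Lemma \ref{bern}(ii), applied to $w=\p_nu$, gives $|D^2u|\le C$ in $\C^\pm_{1/64}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

The proof has two parts: the Hessian bound, and the construction of the planes.

\begin{Proposition}\label{dini}
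Let the data be smooth and satisfy \eqref{A1} and \eqref{A2}. Let $u$ be a smooth solution in $\C_{\varrho'}$, $\varrho'\le1$, with $|u|\le1$. Then $|D^2u|\le C$ in $\C^\pm_\varrho$ for $\varrho<\varrho'$, where $C$ also depends on $\varrho'-\varrho$.
\end{Proposition}

\begin{proof}
Put $I(R)=\int_0^R\mu(s)\,ds/s$, so that $I(R)\ge\mu(R)\ge R$ for $R\le1$.

\step{Step 1: A pointwise bound.} Let $X_0$ be a point off the interface with $\overline{\C_{2R}(X_0)}\subset\C_{\varrho'}$. Set
\[
M_1=\sup_{\C^\pm_R(X_0)}|\nabla u|,\qquad M_2=\sup_{\C^\pm_{2R}(X_0)}|D^2u|,\qquad M=1+M_1+M_2,
\]
the suprema being taken over both phases. Taylor's formula in each phase gives $M_1\le C(R^{-1}+RM_2)$. We claim that
\begin{equation}\label{pt}
|D^2u(X_0)|\le CR^{-2}+CI(R)M_2.
\end{equation}

Freeze $A^\pm$ and $f^\pm$ at the spatial points $(x_0',\pm|x_{0,n}|)$, and $\Gamma$ at $x_0'$, keeping the dependence on $t$. Call $L_0$, $B_0$, $f_0$ the resulting operators and source. By \eqref{A2},
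\[
|L_0u-f_0|\le C\mu(r)M\quad\text{in }\C_r^\pm(X_0),\ r\le R.
\]
If $\C_R(X_0)$ meets the interface, we have there
\[
B_0u=h-\big(\Gamma(x',t)-\Gamma(x_0',t)\big)\cdot\D u.
\]
Define $h_0(t)=h(x_0',t)$ and $h_1(t)=\nabla'h(x_0',t)-\nabla'\Gamma(x_0',t)\cdot\D u(x_0',t)$. Then $|h_1|\le C(1+M_1)$, and on $\C_r'(X_0)$
\[
\big|B_0u-h_0-h_1\cdot(x'-x_0')\big|\le Cr\mu(r)(1+M_1)+Cr^2M_2\le Cr\mu(r)M.
\]

Let $r_k=2^{-k}R$. By Proposition \ref{frozen}, there is a strong solution $u_k$ of
\[
L_0u_k=f_0,\qquad B_0u_k=h_0+h_1\cdot(x'-x_0')
\]
in $\C_{r_k}(X_0)$, equal to $u$ on the parabolic boundary. Corollary \ref{sup} gives
\begin{equation}\label{close}
|u-u_k|\le Cr_k^2\mu(r_k)M\quad\text{in }\C_{r_k}(X_0).
\end{equation}
The difference $u_{k+1}-u_k$ solves the homogeneous frozen problem. Thus \eqref{frozenest} yields
\begin{align*}
|D^2(u_{k+1}-u_k)|&\le C\mu(r_k)M&&\text{in }\C^\pm_{r_{k+2}}(X_0),\\
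|D^2u_0|&\le C\big(R^{-2}+M_1+\mu(R)M\big)&&\text{in }\C^\pm_{r_1}(X_0).
\end{align*}
Since $\sum_k\mu(r_k)\le CI(R)$, we obtain in $\C^\pm_{r_{k+1}}(X_0)$
\[
|D^2u_k|\le C\big(R^{-2}+M_1+I(R)M\big)\le M_*:=CR^{-2}+CI(R)M_2.
\]

For large $k$ this cylinder lies in one phase. If $e$ is a unit vector and $z=r_ke/4$, then \eqref{close} gives
\[
|u(x_0+z,t_0)+u(x_0-z,t_0)-2u(x_0,t_0)|\le\big(M_*+C\mu(r_k)M\big)|z|^2.
\]
Letting $k\to\infty$ proves \eqref{pt}.

\step{Step 2: Absorption.} Let $\varrho''=(\varrho+\varrho')/2$, and let $d(X)$ be the largest radius with $\C_{d(X)}(X)\subset\C_{\varrho''}$. The quantity $S=\sup d^2|D^2u|$, taken over both phases of $\C_{\varrho''}$, is finite. Using \eqref{pt} with $R=\eps d(X_0)$ and $\eps\le1/4$, we get $S\le C\eps^{-2}+CI(\eps)S$. As $I(\eps)\to0$ when $\eps\to0$, it follows that $S\le C$.
\end{proof}

Proposition \ref{dini}, applied to $w/(1+\sup|w|)$, verifies the hypothesis of Proposition \ref{red}. This gives the solution $u$ of Theorem \ref{T1}. By Corollary \ref{sup} it is unique and $|u|\le C$. The Hessian bound passes to the limit. Together with the equation and \eqref{interp}, it gives \eqref{C11} in $\C^\pm_\varrho$ for each $\varrho<1$, with $C$ depending on $\varrho$. It remains to construct the planes.

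\begin{Lemma}\label{planes}
Let $u$ be the solution above, $p^\pm(t)=\p_nu^\pm(0,t)$ and $r\in(0,1/2]$. Suppose that $\kappa\ge r$, and that $|p^\pm(t)-p^\pm(s)|\le\kappa$ whenever $t,s\in(-3/4,0]$ and $|t-s|\le\lambda r$. Then there are admissible planes with $|\hat a|\le C$ and $E_r(u,\ell^\pm)\le C\kappa$.
\end{Lemma}

\begin{proof}
For $t\in(-r,0]$ define
\[
\hat a=\nabla'u(0,0),\qquad a_n^\pm(t)=\frac2{\lambda r}\int_{t-\lambda r/2}^tp^\pm(s)\,ds.
\]
Then $|a_n^\pm-p^\pm|\le\kappa$ and $\lambda r|\p_ta_n^\pm|\le2\kappa$. Define $b$ by \eqref{adm} and $b(0)=u(0,0)$.

By continuity in $x'$, the identity
\[
u(x',0,0)-u(x',0,t)=\int_t^0(h-\Gamma\cdot\D u)(x',s)\,ds
\]
holds for every $x'$. The integrand is Lipschitz in $x'$, with constant $C$. Hence $|\nabla'u(0,t)-\hat a|\le C|t|$. Comparing the identity at $x'=0$ with \eqref{adm}, we get $|u(0,t)-b(t)|\le C\kappa r$. Taylor's formula in $x$ and \eqref{C11} now give $|u-\ell^\pm|\le C\kappa r$ in $\C_r^\pm$.
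\end{proof}

By \eqref{interp}, the lemma applies with $\kappa=Cr^{1/2}$. This completes the proof of Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}\label{sec:T2}

We first estimate the smooth approximations given by Proposition \ref{red}. Since the arguments are local, we write them for smooth coefficients and a smooth solution $u$ in $\C_1$ with $|u|\le1$.

Let $v$ denote any derivative $\p_{x'}^mu$, $|m|\ge0$. Each $v$ solves the homogeneous problem. By repeated use of Proposition \ref{frozen},
\begin{equation}\label{tang}
|v|+|\nabla v|+|D^2v|+\lambda|\p_tv|\le C\quad\text{in }\C^\pm_\varrho,\qquad\varrho<1.
\end{equation}
In this section $C$ may depend on $m$ and $\varrho$, but not on $\lambda$ or $\omega$.

For a function $\kappa$ on $(0,1/2]$, we say that $(R_\kappa)$ holds if, for all $v$ and $\varrho<1$,
\[
|\D v(x',t)-\D v(x',s)|\le C\kappa(\tau)\quad\text{on }\C'_\varrho,\quad\text{whenever }|t-s|\le\lambda\tau,\ \tau\le1/2.
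\]
By \eqref{interp} and \eqref{tang}, $(R_\kappa)$ holds with $\kappa(\tau)=\tau^{1/2}$. The next lemma improves this rate.

\begin{Lemma}\label{gain}
Let $\omega_1$ be a modulus with $\omega\le2\omega_1$, and assume $(R_{\omega_1})$. Then for $X_0\in\C'_\varrho$ and $0<y\le R:=(1-\varrho)/2$,
\begin{equation}\label{osc}
\osc_{\P_y^\pm(X_0)}\p_{nn}v\le C\,\frac{\omega_1^*(y^2)}y,\qquad\big|D^3v\big(x_0\pm\tfrac y2e_n,t_0\big)\big|\le C\,\frac{\omega_1^*(y^2)}{y^2}.
\end{equation}
Moreover, $(R_{\omega_1^*})$ holds.
\end{Lemma}

\begin{proof}
We work in the positive phase. Note that $\omega_1^*(\tau)\ge\tau/2$ for $\tau\le1/2$.

\step{Step 1: Oscillation of $\p_{nn}v$.} Move $X_0$ to the origin, and let $\varphi$ be the trace of $\p_{nn}v^+$ on the interface. By \eqref{tang}, $\nabla'\varphi$ and $D^2_{x'}\varphi$ are bounded. Use \eqref{unn} for $v$, together with \eqref{A3} and $(R_{\omega_1})$ for $v$ and $\nabla'v$. This gives $|\varphi(x',t)-\varphi(x',0)|\le C\omega_1(\tau)$ for $|t|\le\lambda\tau$. Hence
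\[
w:=\p_{nn}v-\varphi(0)-\nabla'\varphi(0)\cdot x'
\]
satisfies $Lw=0$ and $|w|\le C$ in $\P_R^+$, and $|w|\le C\omega_1(r^2)$ on $\P'_r$ for all $r\le R$.

With $\phi_r$ as in \eqref{phi}, define on $\{x_n\ge0,\ t\le0\}$
\[
\Phi_r=1-(1-\phi_r)_+^3\quad\text{if }x_n\le r,\qquad\Phi_r=1\quad\text{if }x_n\ge r.
\]
This function is of class $C^2$. It satisfies $L\Phi_r\ge0$, because $s\mapsto1-(1-s)_+^3$ is concave and nondecreasing. Also $\Phi_r\ge0$, $\Phi_r=1$ outside $\P_r$, and $\Phi_r\le Cy/r$ in $\P^+_y$ for $y\le r$.

Let $r_k=2^{-k}R$, and choose $l$ with $r_{l+1}<y\le r_l$. The inequality
\[
|w|\le C\Big(\omega_1(r_l^2)+\Phi_{r_0}+\sum_{k=1}^l\omega_1(r_{k-1}^2)\Phi_{r_k}\Big)
\]
holds on $\p_p\P_R^+$, and therefore in $\P_R^+$. Consequently, in $\P_y^+$,
\[
|w|\le Cy\sum_{k=0}^l\frac{\omega_1(r_k^2)}{r_k}\le Cy\int_{y^2}^1\frac{\omega_1(s)}{s^{3/2}}\,ds=C\,\frac{\omega_1^*(y^2)}y.
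\]
This proves the first bound in \eqref{osc}.

The second bound follows for $\nabla\p_{nn}v$ from \eqref{int} in $\P_{y/2}(\frac y2e_n,0)\subset\P_y^+$. Every other third derivative is a second derivative of $\nabla'v$, and is bounded by \eqref{tang}.

\step{Step 2: Regularity in time.} For $\tau>R^2$, the estimate in $(R_{\omega_1^*})$ follows from \eqref{tang}. Let $\tau=y^2\le R^2$, and let $(x_0,t),(x_0,s)\in\C'_\varrho$ with $0\le t-s\le\lambda\tau$. Put $\bar x=x_0+\frac y2e_n$.

The equation for $\p_nv$ and \eqref{osc} give $\lambda|\p_t\p_nv(\bar x,\cdot)|\le C\omega_1^*(\tau)/\tau$ on $[s,t]$. Integrating $\p_{nn}v$ along the segment from $x_0$ to $\bar x$, we obtain
\[
|\p_nv^+(x_0,t)-\p_nv^+(x_0,s)|\le|\p_nv(\bar x,t)-\p_nv(\bar x,s)|+\frac y2\osc_{\P^+_y(x_0,t)}\p_{nn}v\le C\omega_1^*(\tau).
\]
Finally, $\p_t\nabla'v=-\Gamma\cdot\D\nabla'v$ is bounded on the interface, so $\nabla'v$ varies by at most $C\tau$.
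\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\step{Step 1: The rate.} Since $\omega(s)/s$ is nonincreasing, $\omega^*\le2\omega$. Apply Lemma \ref{gain} with $\omega_1(s)=(\omega(s)+s^{1/2})/2$. Then
\[
\omega_1^*(\tau)=\tfrac12\big(\omega^*(\tau)+\tau\log(1/\tau)\big)\le C\big(\omega(\tau)+\tau^{3/4}\big).
\]
So we may apply the lemma again, with $\omega_2(s)=(\omega(s)+s^{3/4})/2$. Now $\omega_2^*(\tau)\le\frac12\omega^*(\tau)+2\tau\le C\omega^*(\tau)$. Therefore $(R_{\omega^*})$ holds, and so does \eqref{osc} with $\omega^*$ in place of $\omega_1^*$.

The property $(R_{\omega^*})$ passes from the approximations to the solution. Lemma \ref{planes} with $\kappa=C\omega^*(r)$ gives $E_r(u,\ell^\pm)\le C\omega^*(r)$.

\step{Step 2: Classical regularity.} Let $\omega(0^+)=0$. For every $\delta\in(0,1)$ we have
\[
\omega^*(y^2)/y\le2\omega(\delta)+2y\delta^{-1/2},
\]
so $\omega^*(y^2)/y\to0$ as $y\to0$. By \eqref{osc}, the derivatives $\p_{nn}u^\pm$ of the approximations are equicontinuous at the interface. So are $\nabla\nabla'u^\pm$, by \eqref{tang} and \eqref{interp}. Away from the interface, equicontinuity follows from \eqref{int} and the equation. Hence $D^2u^\pm$ is continuous up to the interface in the limit, and so is $\p_tu$ by the equation.

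\step{Step 3: Lipschitz coefficients.} Let $\omega(s)=s$, and return to the approximations. Then $\omega^*(\tau)\le2\tau$. By \eqref{osc} and \eqref{int}, $|D^3v|\le C$ in $\C^\pm_\varrho$ for every $v$. Hence $\lambda|\p_t\nabla v|\le C$.

Differentiating \eqref{unn} in $t$ and using \eqref{A3}, we get $\lambda|\p_t\p_{nn}u^\pm|\le C$ on $\C'_\varrho$. All fourth derivatives of $u$ other than $\p_n^4u$ are third derivatives of $\nabla'u$, and so are bounded. The equation $L\p_{nn}u=0$ then bounds $\p_n^4u^\pm$ on $\C'_\varrho$. Lemma \ref{bern}(ii) with $w=\p_n^3u$, together with \eqref{int} away from the interface, gives $|D^4u|\le C$ in $\C_{1/2}^\pm$. These bounds pass to the limit.
\end{proof}

\begin{Remark}
When $\omega(0^+)=0$, the functions $u\pm\delta(t+1)$ are classical strict super- and subsolutions, and can serve as test functions. Hence every viscosity solution in $C(\overline{\C_1})$ with boundary datum $g$ equals $u$. In particular, under the hypotheses of \cite{FGJ}, $u$ is the solution constructed there.
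\end{Remark}

\section{Optimality: a one-dimensional profile}\label{sec:T3}

The example is a quadratic polynomial plus a profile in $x_n$. The profile is odd, so that the two fluxes cancel.

\begin{proof}[Proof of Theorem \ref{T3}]
\step{Step 1: The solution.} Define
\[
\vartheta(\sigma)=\begin{cases}0&\sigma\le0,\\ \omega(\sigma)&0<\sigma\le1,\\ (2-\sigma)_+&\sigma>1,\end{cases}\qquad\theta(s)=\vartheta(-r-s).
\]
The function $\vartheta$ is the minimum of $\omega\chi_{(0,\infty)}$ and $\min\{1,(2-\sigma)_+\}$. Hence $0\le\theta\le1$ and $|\theta(s)-\theta(s')|\le\omega(|s-s'|)$. For $y\ge0$ let
\[
V(y,s)=\int_0^\infty\theta(s-\sigma)\operatorname{erf}\Big(\frac y{2\sqrt\sigma}\Big)\,d\sigma.
\]
Then $\p_sV-\p_{yy}V=\theta$, $V(0,s)=0$ and $0\le V\le2$. For $y>0$, the kernel $-\p_{yy}\operatorname{erf}(y/2\sqrt\sigma)$ is a probability density in $\sigma$, so $|\p_{yy}V|\le1$.

Take $\hat\gamma=0$, $\gamma^\pm=1$, and
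\[
A^\pm(t)=I\pm\tfrac12\theta(t/\lambda)\,e_1\otimes e_1,\qquad u=x_1^2-x_n^2+\operatorname{sgn}(x_n)V(|x_n|,t/\lambda).
\]
Conditions \eqref{A1} and \eqref{A3} hold with $K=2$, and $Lu=\pm(\p_sV-\p_{yy}V-\theta)=0$. On the interface, $\p_tu=0$ and $\p_nu^+=\p_nu^-=p(t):=\p_yV(0,t/\lambda)$. Thus $Bu=0$, and $u$ is a strong solution with $|u|\le3$ and $|\p_{nn}u|\le3$. We prove the assertions for $u$; then $u/3$ is the required solution.

\step{Step 2: The lower bound.} We have $\p_yV(0,s)=\int_0^\infty\theta(s-\sigma)(\pi\sigma)^{-1/2}d\sigma$. Therefore
\[
p(-\lambda r)-p(0)=\frac1{\sqrt\pi}\int_0^\infty\vartheta(\sigma)\Big(\frac1{\sqrt\sigma}-\frac1{\sqrt{\sigma+r}}\Big)d\sigma\ge cr\int_r^1\frac{\omega(\sigma)}{\sigma^{3/2}}\,d\sigma=c\,\omega^*(r).
\]
Let $\ell^\pm$ be admissible and $\eps=r^{-1}\|u-\ell^+\|_{L^\infty(\C_r^+)}$. The second difference of $u-\ell^+$ with step $re_1$ equals $2r^2$, so $\eps\ge r/2$. The first difference with step $re_n$ gives
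\[
|a_n^+(t)-p(t)|\le2\eps+\tfrac32r\le5\eps\quad\text{for }t\in[-r,0].
\]
It follows that
\[
c\,\omega^*(r)\le10\eps+\lambda r\|\p_ta_n^+\|_{L^\infty(-r,0)}\le10\,E_r(u,\ell^+).
\]

\step{Step 3: Discontinuities.} If $\p_{yy}V$ is continuous up to $y=0$, the equation forces $\p_{yy}V(0,s)=-\theta(s)$ for a.e.\ $s$. For $\omega\equiv1$ this is impossible, because $\theta$ jumps at $s=-r$. For $\omega(s)=s$, continuity of $\p_y^4V=\p_s\p_{yy}V$ up to $y=0$ would make $\theta$ of class $C^1$ near $s=-r$, where it has a corner.
\end{proof}

\end{document}
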